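# A short proof of Callahan's classification of Jørgensen groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Callahan proved that there are exactly fourteen non-cocompact arithmetic Jørgensen groups, and that the figure-eight knot group is the only torsion-free Jørgensen group. We give short proofs of both theorems, based on Euclid's algorithm. They use no earlier classification theorem, no fundamental polyhedron, no presentation of a Bianchi group and no computer calculation.

## 1. Introduction

For $X,Y\in\mathrm{PSL}_2\mathbb C$ put
$$J(X,Y)=|\operatorname{tr}^2X-4|+|\operatorname{tr}[X,Y]-2|.$$
Jørgensen's inequality [Jø] says that $J(X,Y)\ge1$ if $\langle X,Y\rangle$ is discrete and non-elementary. A non-elementary two-generator Kleinian group is a *Jørgensen group* if the infimum of $J$ over its generating pairs is $1$.

Let $O_d$ be the ring of integers of $\mathbb Q(\sqrt{-d})$, with $d$ squarefree, and let $\omega=e^{2\pi i/3}$. We name Möbius maps by their formulas and put
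$$\Gamma(u,t)=\langle\, z+1,\ \ t-u/z\,\rangle .$$

**Theorem A** ([Ca, Theorem 1.5]). *Up to conjugacy in $\mathrm{PSL}_2\mathbb C$ there are exactly fourteen non-cocompact arithmetic Jørgensen groups. They are the following groups $\Gamma(u,t)$.*

| $d$ | $(u,t)$ | group | index in $\mathrm{PGL}_2(O_d)$ |
|---|---|---|---|
| 1 | $(i,i)$ | $\mathrm{PGL}_2(O_1)$ | 1 |
| 1 | $(1,i)$ | $\mathrm{PSL}_2(O_1)$ | 2 |
| 1 | $(i,3i)$, $(i,2i)$ | two subgroups of $\mathrm{PGL}_2(O_1)$ | 6, 8 |
| 2 | $(1,\sqrt{-2})$ | $\mathrm{PSL}_2(O_2)$ | 2 |
| 3 | $(-1,\omega)$ | $\mathrm{PGL}_2(O_3)$ | 1 |
| 3 | $(1,\omega)$ | $\mathrm{PSL}_2(O_3)$ | 2 |
| 3 | $(1,\sqrt{-3})$ | $\mathrm{PSL}_2(\mathbb Z[\sqrt{-3}])$, of index 10 in $\mathrm{PSL}_2(O_3)$ | 20 |
| 3 | $(\omega,2\omega)$ | the figure-eight knot group | 24 |
| 3 | $(\omega,0)$, $(-\omega,0)$, $(-\omega,2\omega)$ | three $\mathbb Z_2$-extensions of it | 12 |
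| 7, 11 | $(1,\frac{1+\sqrt{-d}}2)$ | $\mathrm{PSL}_2(O_7)$, $\mathrm{PSL}_2(O_{11})$ | 2 |

Callahan calls $\Gamma(1,\sqrt{-3})$ "the unique subgroup of index 10" in $\mathrm{PSL}_2(O_3)$. That uniqueness, up to conjugacy, is a separate fact about $\mathrm{PSL}_2(O_3)$, for which he refers to [GS, §6]. We identify the group explicitly, and neither use nor reprove that fact.

**Theorem B** ([Ca, Theorems 1.4 and 2.3]). *Let $\Gamma$ be a torsion-free Kleinian group. If the infimum of $J$ over all pairs generating non-elementary subgroups of $\Gamma$ is $1$, then $\Gamma$ is conjugate to the figure-eight knot group. In particular, that group is the only torsion-free Jørgensen group.*

**Previous proofs.** The only proofs I know are Callahan's. His proof of Theorem A uses:

- the classification of a two-parameter family of Jørgensen groups in three papers of Li, Oichi and Sato [LOS];
- the classification of arithmetic groups generated by a parabolic and an elliptic element [CMMO];
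- presentations of five Bianchi groups, Poincaré's polyhedron theorem, and index computations in Magma;
- Takeuchi's list of arithmetic triangle groups, in the treatment of elliptic generators.

Several cases are deferred to a separate work. His proof of Theorem B rests on Adams's theorem that only the figure-eight knot complement has a cusp of waist size one [Ad].

**What is new.** The proofs below use none of these inputs. Euclid's algorithm reduces each index computation to one about isometries of the Euclidean plane, and two short lemmas exclude all other parameters. The same calculation gives Theorem B. We also prove that the infimum is attained in both theorems, which [Ca] assumes tacitly. Callahan's characterization of the groups of elliptic type is not needed and is not reproved.

**Credit for ideas.** The normal form in Lemma 2 is essentially Callahan's. Identity (2) is the Shimizu–Leutbecher iteration, and our "centres" are the base points of Adams's full-sized horoballs. The case $u=1$ reproves known facts about elementary matrices [Co, De, Ni]. Lemma 3 is a form of Klein's ping-pong argument. The non-crossing of circles in Lemma 4 is known from Stange's work on Schmidt arrangements [St].

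**Background.** For Theorem A we use Jørgensen's inequality and three standard facts.

- A non-cocompact Kleinian group is arithmetic if a conjugate of it is commensurable with one of the lattices $\mathrm{PSL}_2(O_d)$. The group then determines $d$, and all $\operatorname{tr}^2X$ and $\operatorname{tr}[X,Y]$ lie in $O_d$ [MR, §§3.3, 8.2, 8.3].
- The limit set of a lattice is the whole sphere, and every orbit on the sphere is dense.
- The maps $z+1$ and $z/(\omega z+1)$ generate the figure-eight knot group, which is torsion-free [Ri].

## 2. Centres and Euclid's algorithm

Write $z=x+iy$, $T_b(z)=z+b$, $A=T_1$, $S(z)=-1/z$, and $M=\langle A,S\rangle=\mathrm{PSL}_2\mathbb Z$. The stabilizer of $\infty$ in a group $G$ is denoted $G_\infty$.

The group $\mathrm{PSL}_2(O_d)$ has index 2 in $\mathrm{PGL}_2(O_d)$; it consists of the elements whose determinant is the square of a unit. The stabilizers of $\infty$ in these groups are $\{\varepsilon^2z+b\}$ and $\{\varepsilon z+b\}$ respectively, with $\varepsilon\in O_d^\times$ and $b\in O_d$.

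Every Möbius map not fixing $\infty$ has a unique expression
$$[a,u,b](z)=a-\frac{u}{z-b}.$$
Its matrix $\begin{pmatrix}a&-ab-u\\1&-b\end{pmatrix}$ has determinant $u$, and its commutator with $A$ has trace $2+1/u$. Substitution gives
$$[a,u,b]^{-1}=[b,u,a],\qquad T_p[a,u,b]T_{-q}=[a+p,u,b+q],\tag{1}$$
$$[a,u,b]\,A^{-1}\,[a,u,b]^{-1}=[a+u,\ u^2,\ a-u],\tag{2}$$
$$[a,u,b]^{-1}[a,u',b'](z)=b+(u/u')(z-b').\tag{3}$$
Conjugation by $\varphi(z)=\pm z+p$ preserves $\langle A\rangle$ and sends $[a,u,b]$ to $[\varphi(a),u,\varphi(b)]$.

Let $\Gamma$ be a group containing $A$. If $[a,u,b]\in\Gamma$ and $|u|=1$, we call $a$ a **centre** of $\Gamma$ with **label** $u$. By (1), $b$ is then also a centre with label $u$. The Euclidean isometries in $\Gamma$ permute the centres, and translations preserve labels. If $a$ has label $u$, then (1)–(3) give three rules.

- **(R1)** The points $a\pm u$ are centres with label $u^2$.
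- **(R2)** If $u=\pm1$, then $\Gamma$ contains the involution $S_a=[a,1,a]$.
- **(R3)** If $a$ also has label $u'$, then $\Gamma_\infty$ contains a map with multiplier $u/u'$.

Let $c(g)$ be the modulus of the lower-left entry of a determinant-one matrix for $g$. If $|u|=1$ and $g(\infty)\ne\infty$, matrix multiplication gives
$$c([a,u,b]\,g)=|g(\infty)-b|\;c(g).\tag{4}$$
For $g\in\mathrm{PGL}_2(O_d)$ the number $c(g)^2$ is an integer, and $c(g)=1$ implies $g(\infty)\in O_d$.

**Lemma 1 (Euclid).** *Let $A\in\Gamma\le G\le\mathrm{PGL}_2(O_d)$. Suppose every finite point of the orbit $G\infty$ is at distance less than $1$ from a centre of $\Gamma$. Then $G=\Gamma G_\infty$, and so $[G:\Gamma]=[G_\infty:\Gamma_\infty]$.*

*Proof.* Let $g\in G\setminus G_\infty$. By (4), left multiplication by a suitable element of $\Gamma$ decreases the integer $c(g)^2$. Repeat until it is zero. ∎

**Lemma 2.** *Up to conjugacy, the non-cocompact arithmetic Jørgensen groups are exactly the lattices among the groups $\Gamma(u,t)$ with $u\in O_d^\times$ and $t\in O_d$.*

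*Proof.* Let $X,Y$ generate a non-cocompact arithmetic group. Both $\beta=\operatorname{tr}^2X-4$ and $\gamma=\operatorname{tr}[X,Y]-2$ lie in $O_d$. Also $\gamma\neq0$, since $X$ and $Y$ have no common fixed point. Hence $J(X,Y)\ge\sqrt2$ unless $\beta=0$ and $\gamma$ is a unit.

A Jørgensen group must therefore have a generating pair of the latter kind. Conjugate so that $X=A$ and $Y=[t,u,0]$. Then $u=1/\gamma$ is a unit. Both $t^2=u\operatorname{tr}^2Y$ and $(t+1)^2=u\operatorname{tr}^2AY$ lie in $O_d$. So $t$ lies in $\mathbb Q(\sqrt{-d})$ and is integral.

Conversely, $\Gamma(u,t)\le\mathrm{PGL}_2(O_d)$, with finite index if it is a lattice, and its defining pair has $J=1$. ∎

The group $\Gamma(u,t)$ depends only on $t$ modulo $\mathbb Z$, and it is conjugate to $\Gamma(u,-t)$. By (1) and (2) it contains
$$H(u)=\langle A,[u,u^2,-u]\rangle=\langle\, z+1,\ z/(1+z/u)\,\rangle=H(-u).$$
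There are three cases: $u=\pm1$, $u=\pm i$, and $u\in\{\pm\omega,\pm\omega^2\}$.

## 3. Two tests for infinite covolume

**Lemma 3.** *Let $H$ be a group of Möbius maps, and let $\Lambda\supseteq H_\infty$ be a group of orientation-preserving Euclidean isometries. Let $U$ be the union of the discs $|z-g(\infty)|<1/c(g)$ over all $g\in H\setminus H_\infty$. If $\lambda U\cap U=\emptyset$ for every $\lambda\in\Lambda\setminus H_\infty$, then the orbit of $\infty$ under $\langle H,\Lambda\rangle$ lies in $\Lambda U\cup\{\infty\}$.*

*Proof.* For $g=[a,u,b]\in H$ we have $|g(z)-a|\,|z-b|=1/c(g)^2$. So $g$ maps $\infty$, and every point outside $\overline U$, into $U$. In particular it maps the open set $\lambda U$ into $U$ for each $\lambda\in\Lambda\setminus H_\infty$.

Every element of $\langle H,\Lambda\rangle$ has the form $\lambda_0g_1\lambda_1\cdots g_n\lambda_n$, where $g_j\in H\setminus H_\infty$, $\lambda_j\in\Lambda$, and $\lambda_1,\dots,\lambda_{n-1}\notin H_\infty$. Apply this word to $\infty$, from right to left. ∎

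Every circle or line has an equation
$$p|z|^2+qx+ry+s=0,\qquad q^2+r^2-4ps=1,\tag{5}$$
with real coefficients, unique up to sign. If $p\ne0$, its radius is $1/(2|p|)$. The hyperbolic planes meeting a given compact subset of $\mathbb H^3$ have bounded vectors $(p,q,r,s)$. So a family of planes is locally finite if its vectors lie in a closed discrete set.

**Lemma 4.** *Let $t$ be an imaginary quadratic integer with $h=\operatorname{Im}t\ge1$. Then the limit set of $\Gamma=\langle M,\ t-z\rangle$ lies in $\{0\le y\le h\}\cup\{\infty\}$.*

*Proof.* Let $P\subset\mathbb H^3$ be the plane $y=0$. Each $g\in\Gamma$ has a matrix over $\mathbb Z[t]$ of determinant $\pm1$. Since $-z$ preserves $P$, the circle bounding $g^{-1}P$ has an equation
$$\operatorname{Im}\big((az+b)\overline{(cz+d)}\big)=0,\qquad a,b,c,d\in\mathbb Z[t],\quad ad-bc=1.$$
This has the form (5), with
$$p=\operatorname{Im}(a\bar c),\qquad q=\operatorname{Im}(a\bar d+b\bar c),\qquad s=\operatorname{Im}(b\bar d)$$
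all in $h\mathbb Z$, and
$$r=\operatorname{Re}(a\bar d-b\bar c)=1+2(\operatorname{Im}a\operatorname{Im}d-\operatorname{Im}b\operatorname{Im}c)\in1+2h^2\mathbb Z .$$
Since $h\ge1$, we get $|r|\ge1$, so $q^2-4ps\le0$. Thus the circle does not cross the real line. The planes in the orbit $\Gamma P$ are therefore pairwise disjoint, and they form a locally finite family.

If $p=0$, then $q=0$ and $r=\pm1$, so the plane is $y=nh$ for an integer $n$. All other planes have radius at most $1/2$. Hence the part of the slab $0<y<h$ above height $1/2$ lies in a single component $W$ of the complement of the planes.

The map $t-z$ preserves this part of the slab, so it preserves $W$. The group $M$ preserves $P$ and each of its sides, so it also preserves $W$, the unique component adjacent to $P$ on the side $y>0$. Thus $W$ is $\Gamma$-invariant. It lies between $P$ and its image $y=h$, and the lemma follows. ∎

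## 4. The case $u=\pm1$

By (R2) the group contains $S$. Hence
$$\Gamma(1,t)=\langle M,T_t\rangle,\qquad \Gamma(-1,t)=\langle M,\ t-z\rangle.$$
If $t\in\mathbb Z$, these groups preserve the real line and are not lattices. So assume $h=\operatorname{Im}t>0$. The integer $4h^2$ is $0$ or $3$ modulo $4$. Thus either $h\ge\sqrt{15}/2$, or $t$ is congruent modulo $\mathbb Z$ to one of
$$\omega,\quad i,\quad \tfrac{1+\sqrt{-7}}2,\quad \sqrt{-2},\quad \tfrac{1+\sqrt{-11}}2,\quad \sqrt{-3}.\tag{6}$$

**$u=1$ and $h\ge\sqrt{15}/2$.** Apply Lemma 3 with $H=M$ and with $\Lambda$ the translations by $\mathbb Z[t]$. Each disc is either a unit disc about an integer or a disc of radius at most $1/2$ about a real point. So $U$ is the union of the unit discs about the integers.

For $b\in\mathbb Z[t]\setminus\mathbb Z$, the integer $|b|^2$ is at least $15/4$, so $|b|\ge2$. The hypothesis of Lemma 3 follows. The set $\Lambda U$ misses a neighbourhood of $\frac12+\frac9{10}i$, so $\Gamma(1,t)$ is not a lattice.

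**$u=1$ and $t$ in (6).** We claim that $\Gamma=\Gamma(1,t)$ equals $G=\mathrm{PSL}_2(\mathbb Z[t])$. The identity
$$T_\varepsilon ST_{1/\varepsilon}ST_\varepsilon S(z)=\varepsilon^2z,$$
applied to the units $\varepsilon$ of $\mathbb Z[t]$, shows that $\Gamma_\infty=G_\infty$.

All points of $\mathbb Z[t]$ are centres. Choosing the nearest row and then the nearest point in that row, we see that each $z\in\mathbb C$ is within $\frac12\sqrt{1+h^2}$ of a centre. The distance is less than $1$ unless $t=\sqrt{-3}$ and $z\in\omega+\mathbb Z[\sqrt{-3}]$.

These exceptional points are not in $G\infty$. Indeed, suppose $(a,c)$ is the first column of a matrix in $\mathrm{SL}_2(\mathbb Z[\sqrt{-3}])$ and $a/c\in O_3$. Then $c$ divides $1$ in $O_3$, so $c=\pm1$ and $a/c\in\mathbb Z[\sqrt{-3}]$. Lemma 1 now gives $\Gamma=G$.

We obtain $\mathrm{PSL}_2(O_d)$ for $d=1,2,3,7,11$, and $\mathrm{PSL}_2(\mathbb Z[\sqrt{-3}])$. Since $\mathbb Z[\sqrt{-3}]=\mathbb Z+2O_3$, the last group is the preimage of $\mathrm{SL}_2(\mathbb F_2)$ under the surjection $\mathrm{PSL}_2(O_3)\to\mathrm{SL}_2(\mathbb F_4)$. Its index is $60/6=10$.

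**$u=-1$.** Lemma 4 leaves only $t=\omega$. Let $B=[\omega,-1,0]$. The element $E(z)=-1-1/z$ of $M$ has order 3 and fixes $\omega=B(\infty)$. So $B^{-1}EB$ is a Euclidean rotation of order 3. Conjugating $A$ by it or its inverse gives $T_\omega$.

Hence $\Gamma(-1,\omega)$ contains $\Gamma(1,\omega)=\mathrm{PSL}_2(O_3)$. It also contains $B$, of determinant $-1$, so it equals $\mathrm{PGL}_2(O_3)$. (The arXiv version of [Ca] assigns this subcase infinite covolume, in Case 2 of the proof of Theorem 4.1. The final list is unaffected.)

## 5. The case $u=\pm i$

By (1), $T_iH(i)T_{-i}=\Gamma(-1,2i)=\langle M,\ 2i-z\rangle$. So $H(i)$ contains $-z$, and by Lemma 4 its finite limit points satisfy $|y|\le1$. Since $[t,-u,0](z)=[t,u,0](-z)$, it follows that $\Gamma(i,t)=\Gamma(-i,t)$.

Put $Q(z)=i/z$. We must examine
$$\Gamma_m=\Gamma(\pm i,mi)=\langle A,\ T_{mi}Q\rangle,\qquad m=0,1,2,\dots$$
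Let $G=\mathrm{PGL}_2(O_1)$. For $n\ge1$ put
$$\Lambda_n=\{\pm z+b: b\in\mathbb Z+ni\mathbb Z\},$$
a subgroup of index $2n$ in $G_\infty$.

**$m=0$.** The involution $Q$ normalizes $H(i)=\langle A,QAQ\rangle$, which therefore has index at most 2 in $\Gamma_0$. The two groups have the same limit set. So $\Gamma_0$ is not a lattice, and the finite points of $\Gamma_0\infty$ satisfy $|y|\le1$.

**$m\ge4$.** Apply Lemma 3 with $H=\Gamma_0$ and $\Lambda=\Lambda_m$. An element of $H_\infty$ lies in $G_\infty$ and maps the centres $\mathbb Z\pm i$ into the strip $|y|\le1$. Hence $H_\infty=\{\pm z+n:n\in\mathbb Z\}$. Since $U\subset\{|y|<2\}$, the hypothesis of the lemma holds.

The set $\Lambda U$ is a union of discs about points with $|y-2|\ge1$. Each is a unit disc about a Gaussian integer or has radius at most $1/\sqrt2$. So $\Lambda U$ misses a neighbourhood of $\frac12+2i$, and $\Gamma_m\le\langle H,\Lambda\rangle$ is not a lattice.

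**$m=1,2,3$.** The group $\Gamma_m$ contains $-z$ and its conjugate $2mi-z$ by $T_{mi}Q$. So it contains $\Lambda_{2m}$. By (R1), the points $0,\pm i,mi,(m\pm1)i$ are centres. Their translates by $\mathbb Z+2mi\mathbb Z$ exhaust $\mathbb Z[i]$. Lemma 1 gives
$$[G:\Gamma_m]=[G_\infty:(\Gamma_m)_\infty].$$
It remains to find three stabilizers. A rotation of order 4 conjugates $A$ to $T_{\pm i}$. Consequently, any subgroup of $G_\infty$ properly containing $\Lambda_3$ contains $T_i$, and any properly containing $\Lambda_4$ contains $T_{2i}$.

*The index of $\Gamma_1$ is 1.* The centre $i$ has labels $i$ and $-1$. By (R3) the stabilizer contains a rotation of order 4, so it is all of $G_\infty$.

*The index of $\Gamma_3$ is 6.* The centres $i$ and $2i$ have label $-1$. By (R2), $\Gamma_3$ contains $S_iS_{2i}S_i=3i-z$, and hence contains $\Lambda_3$.

Modulo 3, the group $\Gamma_3$ is generated by $A$ and $Q$, with $A^3=Q^2=1$. The matrix $V=\begin{pmatrix}1&i\\1&0\end{pmatrix}$ of $AQ$ satisfies $V^2=V+iI$. So $V^5=3iV+(i-2)I$ is scalar modulo 3. The image of $\Gamma_3$ in $\mathrm{PGL}_2(\mathbb F_9)$ is thus a quotient of the icosahedral group, of order 60. But the images of $A$ and $T_i$ generate a group of order 9. So $T_i\notin\Gamma_3$, and the stabilizer is $\Lambda_3$.

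*The index of $\Gamma_2$ is 8.* We must show that $T_{2i}\notin\Gamma_2$. Call a hyperbolic plane a *wall* if its vector $(p,q,r,s)$ in (5) is integral, with $p\equiv q$ and $r\equiv s \pmod2$. Substituting $A$, $T_{2i}$ and $Q$ into (5) changes this vector to
$$(p,\ q+2p,\ r,\ s+p+q),\qquad (p,\ q,\ r+4p,\ s+2r+4p),\qquad (s,r,q,p)$$
respectively. So the group $\langle A,T_{2i},Q\rangle$ permutes the walls. The walls are locally finite. The vertical ones are the planes $y=n$ with $n$ odd, and the others have radius at most $1/2$.

Let $o\in\mathbb H^3$ be the point at height 1 above $0$. It lies on no wall. Let $\chi(g)$ be the number of walls separating $o$ from $go$, modulo 2. Each wall separates an even number of the three pairs formed from $o$, $go$ and $gg'o$. So $\chi$ is a homomorphism on $\langle A,T_{2i},Q\rangle$. We have $\chi(A)=0$ and $\chi(T_{2i})=1$, and $\chi(Q)=0$ because $Q$ fixes $o$.

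Suppose $T_{2i}$ were a word in $A$ and $B=T_{2i}Q$. Applying $\chi$ shows that the exponent sum of $B$ is odd. But $A$ and $T_{2i}$ lie in the index-two subgroup $\mathrm{PSL}_2(O_1)$ of $G$, and $B$ does not. So the exponent sum is even, a contradiction. The stabilizer is therefore $\Lambda_4$.

## 6. The case $u=\pm v$, with $v\in\{\omega,\omega^2\}$

Here $O_3=\mathbb Z+v\mathbb Z$, so we may take $t=mv$ with $m\in\mathbb Z$. Put
$$K=K_v=H(v),\qquad L=\mathbb Z+2v\mathbb Z=\mathbb Z[\sqrt{-3}].$$

**The group $K$.** Apply (2) to $[v,v^2,-v]$ and to its inverse, using $v^2=-1-v$. This gives the elements $[-1,v,2v+1]$ and $[-2v-1,v,1]$ of $K$. By (1),
$$[2v,v,0]\in K,\qquad [-2v,v,0]\in K,\qquad\text{and hence}\quad T_{4v}\in K.$$
So every point of $L$ is a centre of $K$ with label $v$. By (R1), every other point of $O_3$ is a centre with label $v^2$. It also follows that $K_v=\Gamma(v,2v)=\Gamma(v,-2v)$, and therefore
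$$T_vK_vT_{-v}=\Gamma(v^2,2v)=\Gamma(v^2,-2v^2)=K_{v^2}.\tag{7}$$
Since $K_{\omega^2}$ is Riley's group, both groups $K_v$ are conjugate to the figure-eight knot group.

The map $R=T_{-2v}[2v,v,0]=-v/z$ is an involution, so no torsion-free group containing $K$ contains $T_{2v}$. As $O_3/(\mathbb Z+4v\mathbb Z)$ is cyclic of order 4, we conclude:

$(\ast)$ *If a torsion-free group contains $K$ and $T_b$, with $b\in O_3$, then $b\in\mathbb Z+4v\mathbb Z$.*

In particular, $K_\infty$ is the group of translations by $\mathbb Z+4v\mathbb Z$. By Lemma 1, $K$ has index $6\cdot4=24$ in $\mathrm{PGL}_2(O_3)$, and
$$K\infty=\mathrm{PGL}_2(O_3)\infty=\mathbb Q(\omega)\cup\{\infty\}.$$
Every group $\Gamma=\Gamma(\pm v,mv)$ contains $K$ and so is a lattice.

**$m$ odd.** The centre $mv$ has labels $u$ and $v^2$. By (R3), $\Gamma_\infty$ contains a rotation of order 3 if $u=v$, and of order 6 if $u=-v$. Hence it contains all translations by $O_3$. If $u=v$, then $\Gamma\le\mathrm{PSL}_2(O_3)$, and Lemma 1 gives equality. If $u=-v$, Lemma 1 gives $\Gamma=\mathrm{PGL}_2(O_3)$.

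**$m$ even.** We have $[mv,\pm v,0]=f\circ[2v,v,0]$, where $f(z)=mv\pm(z-2v)$. So $\Gamma=\langle K,f\rangle$, with $f$ in
$$N=\{\pm z+b:b\in L\}.$$
Both $R$ and $-z$ normalize $K=\langle A,RAR\rangle$. Hence so does $T_{2v}=[2v,v,0]R$, and so does all of $N$. The quotient $KN/K\cong N/K_\infty$ is a Klein four-group. Thus $\Gamma$ is either $K$ or one of the three distinct $\mathbb Z_2$-extensions
$$\langle K,\ z+2v\rangle=\Gamma(v,0),\qquad\langle K,\ 2v-z\rangle=\Gamma(-v,0),\qquad\langle K,\ -z\rangle=\Gamma(-v,2v).$$
Since $T_v$ normalizes $N$, equation (7) shows that the two values of $v$ give the same groups up to conjugacy.

**The three extensions are not conjugate.** Suppose $\varphi E\varphi^{-1}=E'$ for two of them. Then $\varphi(\infty)$ is a parabolic fixed point of $\mathrm{PGL}_2(O_3)$, so it lies in $K\infty$. We may therefore assume $\varphi(\infty)=\infty$.

The translation lattice of each extension is $\mathbb Z+\sqrt{-3}\,\mathbb Z$ or $\mathbb Z+2\sqrt{-3}\,\mathbb Z$. The shortest nonzero vectors are $\pm1$ in both cases, so $\varphi(z)=\pm z+b$. It follows that $b=\varphi(0)$ is a centre of $E'$ with label $v$.

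The centres of $E'$ lie in $O_3$. Since $E'_\infty\le N$, rule (R3) shows that those outside $L$ can only have labels $\pm v^2$. Thus $b\in L$ and $\varphi\in N$. As $KN/K$ is abelian, $E'=E$.

**Proof of Theorem A.** Lemma 2 and Sections 4–6 show that the groups in the table are non-cocompact arithmetic Jørgensen groups, and that there are no others. Conjugate groups have the same $d$ and the same covolume, hence the same index in $\mathrm{PGL}_2(O_d)$. These two numbers distinguish all the groups except the three extensions, which we have just distinguished. ∎

## 7. Proof of Theorem B

Let $X,Y\in\Gamma$ generate a non-elementary group. Put
$$\beta=\operatorname{tr}^2X-4,\qquad \gamma=\operatorname{tr}[X,Y]-2\ne0,\qquad Z=YX^{-1}Y^{-1}.$$
In a torsion-free elementary Kleinian group, all nontrivial elements have the same fixed points. Since $Y$ does not preserve the fixed set of $X$, the group $\langle X,Z\rangle$ is non-elementary. The trace identity $\operatorname{tr}[X,Z]-2=\gamma(\gamma-\beta)$ gives
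$$1\le J(X,Z)=|\beta|+|\gamma|\,|\gamma-\beta|\le J(X,Y)^2.\tag{8}$$

**Suppose first that some such pair has $J(X,Y)=1$.** Then $X$ is parabolic, by the following argument of Jørgensen and Kiikka [JK]. Equality in (8) gives $|\gamma-\beta|=1=|\gamma|+|\beta|$. If $\beta\ne0$, this forces $\gamma/\beta<0$. The same reasoning for $(X,Z)$ gives $\gamma(\gamma-\beta)/\beta<0$. So $\gamma-\beta=1$ and $-1<\beta<0$. This makes $X$ elliptic, which is impossible.

Conjugate so that $X=A$ and $Y=[t,u,0]$, with $|u|=1$. Then $\Gamma_\infty$ consists of translations. Jørgensen's inequality for $(A,g)$ gives $c(g)\ge1$ for all $g\in\Gamma\setminus\Gamma_\infty$. By (4), distinct centres of $\Gamma$ are therefore at least $1$ apart.

Let $a$ be a centre with label $w$. By (R2), $w\ne\pm1$. So the centre $a+w$ is distinct from the centres $a\pm1$. This gives $|w\pm1|\ge1$, that is, $|\operatorname{Re}w|\le\frac12$.

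Both $u$ and $u^2$ are labels, and $\operatorname{Re}(u^2)=2(\operatorname{Re}u)^2-1$. Hence $\operatorname{Re}u=\pm\frac12$. Thus $u=\pm v$ with $v\in\{\omega,\omega^2\}$, and $\Gamma$ contains $K=K_v$.

Every point of $\mathbb C$ is within $1/\sqrt3$ of $O_3$, the set of centres of $K$. So $\Gamma$ has no other centres, and its translations preserve $O_3$. By $(\ast)$, $\Gamma_\infty=K_\infty$.

Now let $g\in\Gamma\setminus\Gamma_\infty$. By (4), left multiplication by a suitable element of $K$ multiplies $c(g)$ by at most $1/\sqrt3$. After finitely many such steps we have $c<1$, and hence $c=0$. Therefore $\Gamma=K\Gamma_\infty=K$.

**The infimum is attained.** This step uses three further standard facts.

1. A lattice has only finitely many traces in any bounded set, since it has finitely many closed geodesics of bounded length.
2. A torsion-free non-elementary two-generator Kleinian group of infinite covolume is free ([JS, Theorem VI.4.1]; see [Sh, §3]).
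3. A limit of discrete faithful representations of the free group of rank two in $\mathrm{PSL}_2\mathbb C$ is discrete and faithful [Jø, Theorem 1].

If $\Gamma$ is a lattice, the first fact shows that the infimum is attained. Suppose it is not a lattice. Choose non-elementary pairs with $J(X_n,Y_n)\to1$, and define $Z_n$ as above. By the second fact, $X_n$ and $Z_n$ freely generate a free group.

The traces of $X_n$, $Z_n$ and $X_nZ_n=[X_n,Y_n]$ are bounded. An irreducible pair whose three traces are $\xi$, $\xi$ and $s+s^{-1}$ is conjugate to
$$\begin{pmatrix}\xi&-1\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&s\\-s^{-1}&\xi\end{pmatrix}.$$
So, after conjugation, a subsequence of the pairs $(X_n,Z_n)$ converges. By the third fact, the limit pair generates a discrete free group of rank two, and by (8) it has $J=1$. By the case already proved, this free group is conjugate to $K$. But $K$ contains $K_\infty\cong\mathbb Z^2$, a contradiction.

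Finally, $K=\Gamma(v,2v)$ is itself a torsion-free Jørgensen group. ∎
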